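\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defo}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}
\newtheorem{ejem}[teo]{Example}

\newcommand{\hocolim}{\operatornamewithlimits{hocolim}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title{Quotients of classifying spaces and homotopy idempotent functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
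\maketitle

\begin{abstract}
Let $p$ be a prime. We prove an isomorphism theorem for the spaces that are assembled mod $p$, in a finite way, from classifying spaces of $p$-toral groups. These include the classifying spaces of Kac--Moody groups and of compact orbispaces, where no Sylow subgroup need exist. Under hypotheses on the fundamental group, the theorem computes their $A$-cellularization for every space $A$ with the same null spaces as $B\Z/p$. It also decides when their $B\Z/p$-cellularization is the fibre of the rationalization up to $p$-completion, which answers a question of Castellana and Flores for this class. For a Kac--Moody group the answer can be read from the Cartan matrix.
\end{abstract}

\section{Introduction}

Every pointed space $A$ gives rise to two homotopy idempotent functors \cite{DF}. The nullification $P_A$ discards whatever can be detected by maps out of $A$ and its suspensions, and the cellularization $CW_A$ retains exactly that information. The case $A=B\Z/p$ is special. By Miller's theorem \cite{Miller} finite complexes are invisible to it, so the two functors isolate the part of a space that comes from $p$-subgroups.

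For classifying spaces the nullification is well understood. Dwyer \cite{Dwyer} computed it for compact Lie groups whose group of components is a $p$-group. Castellana and Flores \cite{CF} extended his result to all compact Lie groups, to $p$-local compact groups and to Kac--Moody groups. In each case $P_{B\Z/p}(BG)$ is mod $p$ acyclic. The cellularization is more delicate. They found that $CW_{B\Z/2}(BS^3)$ is $B\Z/2$, whereas $CW_{B\Z/2}(BSO(3))$ is, up to completion, the fibre of the rationalization. Their paper ends by asking which classifying spaces of compact Lie groups, and which spaces in general, behave like $BSO(3)$.

The available answers are phrased in terms of strongly closed subgroups of a Sylow subgroup. Finite groups were treated by Flores--Scherer \cite{FS} and Flores--Foote \cite{FF}, and saturated fusion systems by Carri\'on, Castellana and Gavira-Romero \cite{CCG}. Castellana, Flores and Gavira-Romero \cite{CFG} studied $p$-local compact groups and simply connected simple Lie groups, and suggested that a general description would depend on a classification of strongly closed subgroups. A general space has no Sylow subgroup, and in general neither does a Kac--Moody group or an arithmetic group.

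We use neither a Sylow subgroup nor a classification. Suppose that a space $Y$ is, mod $p$, the homotopy colimit of a diagram of classifying spaces of $p$-toral groups $P_i$ and monomorphisms, over a category $I$ which is homologically finite. We call $Y$ a \emph{toral space} (Definition \ref{toral}). A \emph{strongly closed family} $N$ is a compatible choice of normal subgroups $N_i\leq P_i$. Dividing every group of the diagram by $N_i$ produces a new space $Y/N$, and these quotients behave like quotients of groups.

\medskip
\noindent{\bf Theorem~\ref{iso}.}
{\it Let $Y$ be a toral space with finite fundamental group. For every strongly closed family $N$, the space $Y/N$ is $p$-complete and $\Sigma B\Z/p$-null, and $Y\to Y/N$ has kernel $N$. Every map $f$ from $Y$ to an $H\F_p$-local $\Sigma B\Z/p$-null space $Z$ factors uniquely through $Y/\ker f$, and the homotopy fibres of $Y/\ker f\to Z$ are $B\Z/p$-null.}
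\medskip

A \emph{toral model} of a space $X$ is a map to a toral space which induces an equivalence on maps into all such $Z$. Toral models exist for classifying spaces of compact Lie groups, $p$-local compact groups and Kac--Moody groups. They exist for discrete groups with a cocompact universal space for proper actions, and for Borel constructions of proper actions of Lie groups with finitely many cells. They also exist for all connected covers of the $3$-connected spaces in this list. The isomorphism theorem computes a whole class of cellularization functors on these spaces.

\medskip
\noindent{\bf Theorem~\ref{cellular}.}
{\it Let $A$ have the same null spaces as $B\Z/p$. Let $X\to Y$ be a toral model with $\pi_1Y$ finite, and assume that $\pi_1X$ is generated by the images of the pointed maps $A\to X$. There is a smallest strongly closed family $N$ such that all composites $A\to X\to Y/N$ are null, and there is a fibration
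$$CW_A(X)^\wedge_p\to X^\wedge_p\to Y/N.$$}

For $A=B\Z/p$ this family, denoted $\Cl_X$, is generated by the elements of order $p$ that lift to $X$. If all of them lift, the fundamental group may be infinite (Proposition \ref{orderp}). We obtain the following answer to the question of Castellana and Flores, stated here in the simply connected case.

\medskip
\noindent{\bf Theorem~\ref{answer}.}
{\it Let $X$ be a simply connected space with a toral model. Then $CW_{B\Z/p}(X)$ is the homotopy fibre of the rationalization up to $p$-completion if and only if $P_{B\Z/p}(X)$ is mod $p$ acyclic and $\Cl_X$ consists of all the groups $P_i$.}
\medskip

Both conditions can be checked in practice. For a Borel construction, the first one says that the orbit space is mod $p$ acyclic. For Kac--Moody groups the outcome is explicit.

\medskip
\noindent{\bf Theorem~\ref{KM}.}
{\it Let $K$ be the simply connected Kac--Moody group of an indecomposable generalized Cartan matrix $(a_{ij})$. Then $CW_{B\Z/p}(BK)$ is the homotopy fibre of $BK\to L_{\Z[1/p]}(BK)$ exactly in the following cases: $p=2$ and some $a_{ij}$ is odd; $p=3$ and some product $a_{ij}a_{ji}$ is $1$ or $3$; $p\geq 5$ and the Dynkin diagram has a subdiagram of type $A_{p-1}$.}
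\medskip

We also identify the cellularization in the remaining cases. We do not settle the question for arbitrary spaces. Example \ref{infinite} shows that the criterion is false without a finiteness hypothesis.

Several tools come from earlier work. Kernels of maps out of classifying spaces are due to Notbohm \cite{Notbohm} and Dwyer--Wilkerson \cite{DW1}. They were applied to cellularization in \cite{CCG,CFG}, and it is shown in \cite{CCG} that every strongly closed subgroup of a finite saturated fusion system is a kernel. Our use of Lannes' functor on a homotopy colimit follows Broto, Levi and Oliver \cite[\S 4]{BLO1}. The relation between nullification and orbit spaces of discrete groups goes back to Flores \cite{Flores}.

\medskip
\noindent{\bf Notation:} We write $X^\wedge_p$ for the Bousfield--Kan completion \cite{BK}, $L_R(X)$ for Bousfield's $HR$-localization \cite{B1}, and $X\langle n\rangle$ for the $n$-connected cover. Cohomology has coefficients in $\F_p$ unless stated otherwise. Categories may be $\infty$-categories, and $|I|$ is the classifying space of $I$. A map of spaces is an \emph{embedding} if it is an equivalence onto a union of components. A homotopy limit of embeddings is an embedding, and its image consists of the points whose coordinates all lie in the images.

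\section{Nullification, cellularization and completion}

Here we collect what we need about the two functors. We then characterize the base of Chach\'olski's fibration by a universal property.

Let $A$ be a connected pointed space. A space $Z$ is \emph{$A$-null} if the constant maps give an equivalence $Z\to\map(A,Z)$. The map $X\to P_A(X)$ is the universal map to an $A$-null space, and $X$ is \emph{$A$-acyclic} if $P_A(X)\simeq *$. Nullification preserves simple connectivity \cite[2.9]{B2}. The cellularization $CW_A(X)\to X$ is built from $A$ by pointed homotopy colimits and induces an equivalence on $\map_*(A,-)$.

Note that $Z$ is $\Sigma A$-null if and only if all its loop spaces are $A$-null. This holds if and only if $Z\to\map(A,Z)$ is an embedding. The $B\Z/p$-acyclic spaces are closed under extensions by fibrations and under pointed homotopy colimits. So they include the classifying space of every locally finite $p$-group.

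\begin{teo}[{\cite[20.3]{Ch}}]\label{chacholski}
Let $C$ be the cofibre of the evaluation map $\bigvee_{[A,X]_*}A\to X$. There is a fibration $CW_A(X)\to X\to P_{\Sigma A}(C)$.
\end{teo}

\begin{teo}[{\cite[Theorem 1.5]{Miller}}]\label{miller}
If $\widetilde H_*(A;\Z[1/p])=0$ and $Z$ is nilpotent, then $\map_*(A,Z)\to\map_*(A,Z^\wedge_p)$ is an equivalence.
\end{teo}

We will also use Zabrodsky's lemma.

\begin{lemma}[{\cite[3.4, 3.5]{Dwyer}}]\label{zabrodsky}
Let $F\to E\to B$ be a fibration of connected spaces. If $Z$ is $F$-null, then $\map(B,Z)\to\map(E,Z)$ is an equivalence. If $Z$ is $\Sigma F$-null, it is an embedding whose image consists of the maps that are null on $F$.
\end{lemma}

\begin{defo}
A space is \emph{admissible} if it is $H\F_p$-local and $\Sigma B\Z/p$-null.
\end{defo}

Suppose that $A$ has the same null spaces as $B\Z/p$. This is the case for $B\Z/p\vee A'$, where $A'$ is any $B\Z/p$-acyclic space, and for the classifying space of a nontrivial finite $p$-group \cite{CCG}. Then $\Sigma A$ and $\Sigma B\Z/p$ also have the same null spaces, and $\widetilde H_*(A;\Z[1/p])=0$.

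\begin{lemma}\label{base}
Let $A$ have the same null spaces as $B\Z/p$. Let $X$ be a connected space whose fundamental group is generated by the images of the pointed maps $A\to X$. Put $Q_A(X)=P_{\Sigma A}(C)^\wedge_p$, with $C$ as in Theorem \ref{chacholski}.
\begin{enumerate}[(a)]
\item The space $P_{\Sigma A}(C)$ is simply connected, $Q_A(X)$ is admissible, and there is a fibration $CW_A(X)^\wedge_p\to X^\wedge_p\to Q_A(X)$.
\item For admissible $Z$, the map $\map(Q_A(X),Z)\to\map(X,Z)$ is an embedding. Its image consists of the maps whose composite with every map $A\to X$ is null.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypothesis says that $C$ is simply connected. Hence so is $P_{\Sigma A}(C)$, and its completion is admissible by Theorem \ref{miller}. Completion preserves fibrations with simply connected base \cite[II.4.8]{BK}, which proves (a).

If $Z$ is admissible, then $\map(Q_A(X),Z)\simeq\map(C,Z)$. The map from this space to $\map(X,Z)$ is a pullback of the embedding $Z\to\map(\bigvee A,Z)$. This proves (b).
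\end{proof}

The last lemma of this section recognizes the maps that play the role of monomorphisms.

\begin{lemma}\label{mono}
Let $g\colon Z\to Z'$ be a map of $\Sigma B\Z/p$-null spaces which carries essential maps $B\Z/p\to Z$ to essential maps. Then the homotopy fibres of $g$ are $B\Z/p$-null.
\end{lemma}

\begin{proof}
Choose any base point in a fibre $F$. Then $\map_*(B\Z/p,F)$ is the fibre of $\map_*(B\Z/p,Z)\to\map_*(B\Z/p,Z')$ over the constant map. Only the null component maps to the null component, and both of these are contractible.
\end{proof}

\section{Toral spaces}

We now introduce our class of spaces and show that it contains the examples listed in the introduction.

A \emph{discrete $p$-toral group} $P$ is an extension of a finite $p$-group by $(\Z/p^\infty)^r$. Such groups are countable and locally finite, and they are closed under subgroups and quotients. We write $\hB P=(BP)^\wedge_p$ and let $T$ denote Lannes' functor for the group $\Z/p$. The following facts can be found in \cite[\S 6]{DW1}, \cite[\S\S 3, 8]{DW2} and \cite[\S 1]{BLO2}.
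\begin{itemize}
\item The map $BP\to\hB P$ is a mod $p$ equivalence, and $H^*(BP)$ is of finite type.
\item If $Q$ is discrete $p$-toral, then $[BQ,\hB P]$ is the set $\Rep(Q,P)$ of conjugacy classes of homomorphisms. The component of $\rho$ in the mapping space is $\hB C_P(\rho(Q))$. In particular $\hB P$ is admissible.
\item The set $\Rep(\Z/p,P)$ is finite, and $TH^*(\hB P)\cong H^*(\map(B\Z/p,\hB P))$.
\end{itemize}

For a map $f\colon BP\to Z$, let $\ker f$ be the set of $x\in P$ such that $f$ is null on $B\langle x\rangle$. The next lemma is essentially known \cite{Notbohm,DW1,CFG}. We include a proof in the form we need.

\begin{lemma}\label{kernel}
Let $P$ be discrete $p$-toral and let $Z$ be admissible. The kernel of any map $BP\to Z$ is a normal subgroup. For every normal subgroup $N\leq P$, the map
$$\map(\hB(P/N),Z)\to\map(\hB P,Z)$$
is an embedding, and its image consists of the maps whose kernel contains $N$.
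\end{lemma}

\begin{proof}
As $Z$ is local, we may omit the completions. By Lemma \ref{zabrodsky} the displayed map is an embedding onto the maps that are null on $BN$. In particular, if $f$ factors as $g\circ B\pi$ with $\pi\colon P\to P/N$, then
\begin{equation}\label{preimage}
\ker f=\pi^{-1}(\ker g).
\end{equation}
To see this, apply the same statement to the surjections $\langle x\rangle\to\langle\pi x\rangle$.

The set $\ker f$ is invariant under conjugation. It therefore suffices to prove that $f$ is null whenever $\ker f$ generates $P$.

First let $P$ be finite, and argue by induction on its order. If $P$ is cyclic, then $\ker f$ contains a generator. Otherwise choose $1\neq x\in\ker f$. Its normal closure $Q$ is proper, because $x$ lies in a maximal subgroup, which is normal. By induction $f$ is null on $BQ$, so it factors through a map $g\colon B(P/Q)\to Z$. By \eqref{preimage} the kernel of $g$ generates $P/Q$, so $g$ is null by induction.

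In general $P$ is an increasing union of finite subgroups $P_n$, each generated by elements of $\ker f$. The embedding $Z\to\map(BP,Z)$ is the homotopy limit of the embeddings $Z\to\map(BP_n,Z)$. So $f$ lies in its image.
\end{proof}

For a small category $I$, let $\mathcal D(I)$ be the category of functors from $I^{op}$ to the derived $\infty$-category of $\F_p$. An object is \emph{perfect} if it lies in the thick subcategory generated by the representable functors $C_*(I(-,i);\F_p)$.

\begin{defo}\label{toral}
A \emph{toral diagram} is a functor $F$ from a small connected category $I$ to spaces such that:
\begin{enumerate}[(i)]
\item $F(i)\simeq\hB P_i$ for a discrete $p$-toral group $P_i$;
\item each morphism $\alpha\colon i\to j$ is sent to the class of an injective homomorphism $\alpha_*\colon P_i\to P_j$;
\item the constant functor $\F_p$ is perfect in $\mathcal D(I)$.
\end{enumerate}
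A \emph{toral space} is a space $Y=L_{\F_p}(\hocolim_I F)$, given together with the diagram $F$. A \emph{toral model} of a connected space $X$ is a map $X\to Y$ to a toral space such that $\map(Y,Z)\to\map(X,Z)$ is an equivalence for every admissible $Z$. An element $x\in P_i$ \emph{lifts to $X$} if $B\langle x\rangle\to Y$ factors through $X$ up to homotopy.
\end{defo}

Condition (iii) holds for a finite ordinary category over which higher limits of $\F_p$-vector spaces vanish above some fixed degree. So the classifying space of a $p$-local compact group is toral, by \cite[Proposition 4.6, Corollary 5.6]{BLO2}.

Our main examples are geometric. Let $\Orb$ be the orbit category of Gepner and Henriques \cite{GH}. Its objects are the compact Lie groups, and $\Orb(H',H)$ is the homotopy orbit space of the conjugation action of $H$ on the injective homomorphisms $H'\to H$. The slice of $\Orb$ over $H$ is the usual orbit category of $H$.

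By a \emph{compact orbispace} we mean a presheaf of spaces $\X$ on $\Orb$ built from representable presheaves by finitely many coproducts and homotopy pushouts. Its \emph{classifying space} is $B\X=\X(1)$, and its \emph{orbit space} is $|\X|=\hocolim\X$. Both constructions preserve homotopy colimits. They send the presheaf represented by $H$ to $BH$ and to a point, respectively. We will use two examples.
\begin{itemize}
\item Let a Lie group $G$, possibly discrete, act on a $G$-CW complex $M$ with finitely many cells and compact isotropy groups. This gives a compact orbispace with $B\X=M_{hG}$ and $|\X|=M/G$.
\item A diagram of compact Lie groups $H_J$ and injective homomorphisms over a finite poset gives a compact orbispace with $B\X=\hocolim BH_J$. Its orbit space is the nerve of the poset.
\end{itemize}

\begin{prop}\label{orbispace}
Let $\X$ be a compact orbispace with $B\X$ connected. Then $B\X\to L_{\F_p}(B\X)$ is a toral model in which all elements lift. If $I$ is its indexing category, then $|I|$ is mod $p$ equivalent to $|\X|$.
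\end{prop}

\begin{proof}
Let $I$ be the category of pairs $(P,x)$, where $P$ is a compact $p$-toral Lie group and $x\in\X(P)$. The restriction of $\X$ to $p$-toral groups is the homotopy colimit over $I$ of representable presheaves. Evaluating at the trivial group gives $\hocolim_I BP\simeq B\X$.

Put $F(P,x)=(BP)^\wedge_p$. This is $\hB\check P$ for a dense discrete $p$-toral subgroup $\check P\leq P$ \cite[6.9]{DW1}. Conditions (i) and (ii) hold, and elements of $\check P$ lift to $BP$, hence to $B\X$. It remains to prove (iii) and the last assertion.

For a map $\X'\to\X$, let $D(\X')\in\mathcal D(I)$ send $(P,x)$ to the chains on the fibre of $\X'(P)\to\X(P)$ over $x$. This preserves homotopy colimits in $\X'$, and $D(\X)$ is the constant functor. Let $\mathcal O_p(H)$ be the category of $H$-orbits with $p$-toral isotropy. If $\X'$ is represented by $H$, then $D(\X')$ is the left Kan extension of the constant functor on $\mathcal O_p(H)$. Left Kan extension preserves perfect objects. So for (iii) it suffices to show that the constant functor on $\mathcal O_p(H)$ is perfect. Likewise $|I|$ preserves homotopy colimits in $\X$, so for the last assertion it suffices to show that $|\mathcal O_p(H)|$ is mod $p$ acyclic.

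By \cite[Theorem 2.14]{JMO} there is a finite-dimensional mod $p$ acyclic $H$-CW complex $E$ with finitely many orbit types, all of them $p$-toral. By Smith theory $E^P$ is mod $p$ acyclic for every $p$-toral $P\leq H$. Thus the functor $H/P\mapsto C_*(E^P)$ is equivalent to the constant one. Taking homotopy colimits shows that $|\mathcal O_p(H)|$ has the mod $p$ homology of $E/H$, which is acyclic by \cite{Oliver}.

We prove perfectness by induction on the dimension and the number of components of $H$. If $H$ is $p$-toral, the constant functor is representable. Otherwise let $S<H$ be a maximal $p$-toral subgroup. Every $p$-toral subgroup is conjugate into $S$. Let $E'$ be the join of $\dim E+2$ copies of $H/S$. For $p$-toral $P$ the space $(E')^P$ is $(\dim E)$-connected, so there is an $H$-map $E\to E'$. The composite
$$C_*(E^{(-)})\to C_*((E')^{(-)})\to\F_p$$
is an equivalence, so the constant functor is a retract of the middle term. Now $E'$ is equivalent to a finite $H$-CW complex whose isotropy groups are proper subgroups. The middle term is therefore perfect by induction.
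\end{proof}

\begin{ejem}\label{covers}
If $X$ is $3$-connected, a toral model of $X$ is also one of $X\langle n\rangle$ for every $n$. Indeed, let $Z$ be admissible and let $\tau$ be an abelian $p$-torsion group. Lemma \ref{zabrodsky}, applied to path fibrations, shows that $Z$ is $K(\tau,m)$-null for $m\geq2$. For any abelian group $\pi$ and $m\geq3$, the space $K(\pi,m)$ is mod $p$ equivalent to the fibre of $K(\pi,m)\to K(\pi[1/p],m)$, which is built from two such spaces. So $Z$ is $K(\pi,m)$-null, and Lemma \ref{zabrodsky} applies to each step of the Whitehead tower.
\end{ejem}

\section{Quotients of toral spaces}

The aim of this section is the isomorphism theorem. Condition (iii) of Definition \ref{toral} is used only in the following computation.

\begin{prop}\label{lannes}
Let $F$ be a toral diagram and $W=\hocolim_IF$. Then $W^\wedge_p$ is admissible. Every element of order $p$ of a group $P_i$ defines an essential map $B\Z/p\to W^\wedge_p$, and every essential map arises in this way.
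\end{prop}

\begin{proof}
Let $M$ be a functor from $I^{op}$ to unstable modules over the Steenrod algebra. For $D\in\mathcal D(I)$, the groups $\Ext^s(D,M^t)$, for varying $t$, form an unstable module $\Ext^s(D,M)$. The unit $M\to H^*(B\Z/p)\otimes TM$ induces a natural map
$$T\Ext^s(D,M)\to\Ext^s(D,TM).$$
Since $T$ is exact, both sides are cohomological functors of $D$. If $D$ is represented by $i$, then $\Ext^*(D,M)$ is $M(i)$, concentrated in degree $s=0$. By (iii) we may pass to the constant functor, and we obtain three conclusions:
\begin{itemize}
\item $T\lim^s M\cong\lim^sTM$;
\item $\lim^sM=0$ for large $s$;
\item $\lim^sM$ is of finite type if all the $M(i)$ are.
\end{itemize}

Put $W'=\hocolim_I\map(B\Z/p,F)$. Consider the Bousfield--Kan spectral sequence $\lim^sH^t(F)\Rightarrow H^{s+t}(W)$. Its columns are unstable modules, its differentials commute with Steenrod operations, and from $E_2$ on it has finitely many nonzero columns. The functor $T$ is exact and commutes with suspension, so applying it gives a spectral sequence converging to $TH^*(W)$. The evaluation $B\Z/p\times W'\to W$ maps this to the spectral sequence of $W'$, by an isomorphism on $E_2$. Hence $TH^*(W)\cong H^*(W')$, and both $H^*(W)$ and $H^*(W')$ are of finite type. Under these conditions Lannes' theorem \cite[3.3.2]{Lannes} states that
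$$(W')^\wedge_p\to\map(B\Z/p,W^\wedge_p)$$
is an equivalence.

Write $\map(B\Z/p,F(i))\simeq F(i)\sqcup F'(i)$, where $F(i)$ is included as the constant maps and $F'(i)$ consists of the essential ones. By (ii) this splitting is natural in $i$. Therefore
$$\map(B\Z/p,W^\wedge_p)\simeq W^\wedge_p\sqcup(\hocolim_IF')^\wedge_p,$$
and the first summand is again included as the constant maps. So $W^\wedge_p$ is $\Sigma B\Z/p$-null, and its essential maps are as described. Finally, every Bousfield--Kan completion is $H\F_p$-local.
\end{proof}

\begin{defo}
Let $Y$ be a toral space. A \emph{strongly closed family} $N$ consists of normal subgroups $N_i\leq P_i$ such that $\alpha_*^{-1}(N_j)=N_i$ for every morphism $\alpha\colon i\to j$. It is \emph{full} if $N_i=P_i$ for all $i$.
\end{defo}

An intersection of strongly closed families is strongly closed, so any set of elements generates such a family. If $f\colon Y\to Z$ has admissible target, then by Lemma \ref{kernel} the kernels of the maps $BP_i\to Z$ form a strongly closed family. We denote it by $\ker f$.

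\begin{remark}\label{geometric}
In the situation of Proposition \ref{orbispace}, a family is determined by its values on cyclic groups. It amounts to choosing, for each cell with group $H$, a set of elements of $p$-power order in $H$. Each set must be invariant under conjugation and meet every finite $p$-subgroup in a subgroup, and the sets must correspond under preimages along the attaching maps. For a compact Lie group this is the usual notion of a strongly closed subgroup of a Sylow subgroup.
\end{remark}

To form the quotient by $N$ we must make the spaces $\hB(P_i/N_i)$ into a diagram. Consider the category of pairs $(P,Q)$, where $P$ is discrete $p$-toral and $Q\leq P$ is normal. Its morphisms $(P,Q)\to(P',Q')$ are the components of $\map(\hB P,\hB P')$ given by homomorphisms that carry $Q$ into $Q'$. By Lemma \ref{kernel} the pairs $(P,1)$ form a reflective subcategory, with reflection $(P,Q)\mapsto(P/Q,1)$.

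The family $N$ lifts $F$ to the category of pairs. Applying the reflection gives a functor $F/N$, with values $\hB(P_i/N_i)$, and a natural transformation $F\to F/N$. Strong closure says that the induced maps $P_i/N_i\to P_j/N_j$ are injective, so $F/N$ is again a toral diagram. We put
$$W_N=\hocolim_I F/N,\qquad Y/N=(W_N)^\wedge_p,$$
and let $q_N\colon Y\to Y/N$ be the induced map.

\begin{lemma}\label{quotient}
Let $N$ be a strongly closed family in a toral space $Y$.
\begin{enumerate}[(a)]
\item The space $Y/N$ is admissible and $\ker q_N=N$.
\item The map $H^1(W_N)\to H^1(Y)$ is injective. The space $W_N$ is $p$-good if $\pi_1Y$ is finite or if $H^1(W_N)=0$.
\item If $W_N$ is $p$-good and $Z$ is admissible, then $\map(Y/N,Z)\to\map(Y,Z)$ is an embedding. Its image consists of the maps whose kernel contains $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Proposition \ref{lannes} to $F/N$. It shows that $Y/N$ is admissible, and that the kernel of $B(P_i/N_i)\to Y/N$ has no element of order $p$. This kernel is therefore trivial, and \eqref{preimage} gives (a).

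Let $W=\hocolim F$. Each map $F(i)\to(F/N)(i)$ is $1$-connected, hence so is $W\to W_N$. This gives the injectivity in (b). It also shows that the fundamental group of the homotopy pushout of $Y\leftarrow W\to W_N$ is a quotient of $\pi_1Y$. That pushout is mod $p$ equivalent to $W_N$. Goodness is invariant under mod $p$ equivalences, and it holds for spaces with finite fundamental group and for spaces with $H^1=0$ \cite[VII.5.1, VII.3.2]{BK}. This proves (b).

In (c) we have $\map(Y/N,Z)\simeq\map(W_N,Z)$. The map in question is then the homotopy limit over $I$ of the embeddings of Lemma \ref{kernel}.
\end{proof}

\begin{teo}\label{iso}
Let $Y$ be a toral space with finite fundamental group. For every strongly closed family $N$, the space $Y/N$ is $p$-complete and $\Sigma B\Z/p$-null, and $Y\to Y/N$ has kernel $N$. Every map $f$ from $Y$ to an $H\F_p$-local $\Sigma B\Z/p$-null space $Z$ factors uniquely through $Y/\ker f$, and the homotopy fibres of $Y/\ker f\to Z$ are $B\Z/p$-null.
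\end{teo}

\begin{proof}
By Lemma \ref{quotient} only the last assertion remains. Put $N=\ker f$. By Proposition \ref{lannes}, an essential map $B\Z/p\to Y/N$ comes from a nontrivial element $xN_i$ of some $P_i/N_i$. If its composite to $Z$ were null, then $x$ would lie in $\ker f$, that is, in $N_i$. So essential maps stay essential, and Lemma \ref{mono} applies.
\end{proof}

\section{Idempotent functors on spaces with a toral model}

We first identify the cellularization with the fibre of a quotient map and deduce the criterion. We then work it out for several families of groups.

\subsection{The cellularization theorem}

\begin{teo}\label{cellular}
Let $A$ have the same null spaces as $B\Z/p$. Let $X\to Y$ be a toral model with $\pi_1Y$ finite, and assume that $\pi_1X$ is generated by the images of the pointed maps $A\to X$. There is a smallest strongly closed family $N$ such that all composites $A\to X\to Y/N$ are null. Moreover $Q_A(X)\simeq Y/N$ under $X$, so there is a fibration
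$$CW_A(X)^\wedge_p\to X^\wedge_p\to Y/N.$$
\end{teo}

\begin{proof}
By Lemma \ref{base} the space $Q_A(X)$ is admissible, so $X\to Q_A(X)$ factors through a map $f\colon Y\to Q_A(X)$. Put $N=\ker f$. Theorem \ref{iso} gives a map $r\colon Y/N\to Q_A(X)$ whose fibre is $B\Z/p$-null, and hence $A$-null.

Every composite $A\to X\to Y/N$ becomes null in $Q_A(X)$. It therefore lifts to the fibre of $r$, and so it is null. Lemma \ref{base}(b) now gives a map $s\colon Q_A(X)\to Y/N$ under $X$. By Lemmas \ref{base}(b) and \ref{quotient}(c), a map from $Q_A(X)$ or from $Y/N$ to an admissible space is determined up to homotopy by its restriction to $X$. Hence $rs$ and $sr$ are homotopic to the identity.

Finally, suppose that all composites $A\to X\to Y/N'$ are null. Then $q_{N'}$ factors through $f$, so $N\leq\ker q_{N'}=N'$.
\end{proof}

The hypothesis on generation is harmless when $X$ is the classifying space of a compact orbispace with finite fundamental group. The covering that corresponds to the subgroup generated by the images of $\pi_1A$ is a space of the same kind, and it has the same $A$-cellularization.

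The same argument computes every nullification that lies between $P_{\Sigma B\Z/p}$ and $P_{B\Z/p}$.

\begin{cor}
Let $X$ be simply connected with a toral model $Y$, and let $A$ be any $B\Z/p$-acyclic space. Then $P_{A\vee\Sigma B\Z/p}(X)^\wedge_p\simeq Y/N$ for a strongly closed family $N$.
\end{cor}

\begin{proof}
Since $B\Z/p$ is admissible, $H^1(Y)=H^1(X)=0$. So $Y$ is simply connected \cite[VII.3.2]{BK}. By Theorem \ref{miller}, the space $Z=P_{A\vee\Sigma B\Z/p}(X)^\wedge_p$ is the universal $A$-null admissible space under $X$. Let $N$ be the kernel of $Y\to Z$. The map $Y/N\to Z$ has $A$-null base and fibre, so $Y/N$ is $A$-null. This gives a map $Z\to Y/N$ under $X$, which is an inverse as before.
\end{proof}

We now take $A=B\Z/p$. Let $\Cl_X$ be the strongly closed family generated by the elements of order $p$ that lift to $X$. We will work under the following hypothesis on a toral model $X\to Y$.

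\begin{itemize}
\item[$(*)$] The group $\pi_1X$ is generated by the images of the pointed maps $B\Z/p\to X$. In addition, either $\pi_1Y$ is finite or all elements of order $p$ lift to $X$.
\end{itemize}

As we have just seen, $(*)$ is automatic when $X$ is simply connected.

\begin{prop}\label{orderp}
Assume $(*)$, and let $I$ be the indexing category of $Y$. Then
$$Q_{B\Z/p}(X)\simeq Y/\Cl_X\qquad\text{and}\qquad P_{B\Z/p}(X)^\wedge_p\simeq|I|^\wedge_p.$$
In particular there is a fibration $CW_{B\Z/p}(X)^\wedge_p\to X^\wedge_p\to Y/\Cl_X$.
\end{prop}

\begin{proof}
Put $N=\Cl_X$. By Proposition \ref{lannes}, a composite $B\Z/p\to X\to Y^\wedge_p$ is null or comes from an element $x$ of order $p$. This element lifts to $X$: either all elements of order $p$ do, or $\pi_1Y$ is finite and $Y\simeq Y^\wedge_p$. So every composite $B\Z/p\to X\to Y/N$ is null.

It follows that every class in $H^1(W_N)\subseteq H^1(Y)=H^1(X)$ vanishes on a generating set of $\pi_1X$. Hence $H^1(W_N)=0$, and Lemma \ref{quotient}(c) applies.

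Lemma \ref{base}(b) gives a map $Q_{B\Z/p}(X)\to Y/N$ under $X$. The kernel of $Y\to Q_{B\Z/p}(X)$ contains the elements of order $p$ that lift, so it contains $N$. This gives a map in the other direction. The two are inverse, as in Theorem \ref{cellular}.

For the second equivalence let $N$ be the full family, so that $W_N=|I|$. As above, $H^1(|I|)=0$ and $|I|$ is $p$-good. By Proposition \ref{lannes}, $|I|^\wedge_p$ is $B\Z/p$-null. The space $P_{B\Z/p}(X)\simeq P_{B\Z/p}(C)$ is simply connected, so its completion is $B\Z/p$-null by Theorem \ref{miller}. Every map from $Y$ to a $B\Z/p$-null $H\F_p$-local space has full kernel. Thus both spaces are universal among such spaces under $X$.
\end{proof}

If $X$ is simply connected, the fibre of $X\to X_\Q$ maps to $X$ by a mod $p$ equivalence. So the cellularization agrees with this fibre up to $p$-completion, as a space over $X$, exactly when condition (a) below holds.

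\begin{teo}\label{answer}
Let $X$ have a toral model satisfying $(*)$, with indexing category $I$. The following are equivalent.
\begin{enumerate}[(a)]
\item The map $CW_{B\Z/p}(X)\to X$ is a mod $p$ equivalence.
\item The sequence $CW_{B\Z/p}(X)\to X\to L_{\Z[1/p]}(X)$ is a fibration.
\item The family $\Cl_X$ is full and $|I|$ is mod $p$ acyclic.
\item The family $\Cl_X$ is full and $P_{B\Z/p}(X)$ is mod $p$ acyclic.
\end{enumerate}
\end{teo}

\begin{proof}
Let $B=P_{\Sigma B\Z/p}(C)$ be the base of Chach\'olski's fibration. It is simply connected, and $X\to B$ is a $\Z[1/p]$-homology equivalence. Hence $L_{\Z[1/p]}(X)$ is the localization of $B$ away from $p$, which is simply connected and mod $p$ acyclic. By the Serre spectral sequence, (b) implies (a), and (a) holds if and only if $B$ is mod $p$ acyclic. In that case $B$ is its own localization away from $p$, which gives (b).

By Proposition \ref{orderp}, $B$ is mod $p$ acyclic if and only if $Y/\Cl_X$ is contractible. If $\Cl_X$ is not full, then $Y/\Cl_X$ receives an essential map from $B\Z/p$, by Proposition \ref{lannes}. If it is full, then $Y/\Cl_X=|I|^\wedge_p$. So (a) is equivalent to (c). Conditions (c) and (d) are equivalent by Proposition \ref{orderp}.
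\end{proof}

\subsection{Examples}

We begin with Kac--Moody groups. Let $(a_{ij})$ be an indecomposable generalized Cartan matrix of size $n$, and let $K$ be the unitary form of the associated simply connected group. It is generated by $n$ copies of $SU(2)$. From now on $T$ denotes its maximal torus. The coroots $\alpha_i^\vee$ form a basis of the cocharacters of $T$, and $\alpha_j(\alpha_i^\vee(z))=z^{a_{ij}}$. We write $T[m]$ for the $m$-torsion of $T$, and $\check T$ for its $p$-power torsion.

Let $J$ range over the subsets of $\{1,\dots,n\}$ that generate a finite subgroup $W_J$ of the Weyl group. The torus and the corresponding copies of $SU(2)$ generate a compact connected Lie group $K_J$ with Weyl group $W_J$. By a theorem of Kitchloo \cite{BrK},
$$BK\simeq\hocolim_JBK_J.$$
The poset has a least element, so its nerve is contractible. Thus $BK$ is simply connected, and it is the classifying space of a compact orbispace with contractible orbit space.

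Let $N$ be a strongly closed family and put $U=N\cap\check T$. Every element of $K_J$ is conjugate into $T$, so $U$ determines $N$. Moreover $U$ is a subgroup invariant under the simple reflections $s_k$. Hence
\begin{equation}\label{reflect}
t\in U\quad\Longrightarrow\quad t\,s_k(t)^{-1}=\alpha_k^\vee(\alpha_k(t))\in U.
\end{equation}

\begin{teo}\label{KM}
The space $CW_{B\Z/p}(BK)$ is the homotopy fibre of $BK\to L_{\Z[1/p]}(BK)$ exactly in the following cases:
\begin{enumerate}[(i)]
\item $p=2$ and some $a_{ij}$ is odd;
\item $p=3$ and some product $a_{ij}a_{ji}$ is $1$ or $3$;
\item $p\geq5$ and the Dynkin diagram has a subdiagram of type $A_{p-1}$.
\end{enumerate}
In the remaining cases, $CW_{B\Z/p}(BK)^\wedge_p$ is $B(\Z/2)^n$ if $p=2$. If $p$ is odd, it is the fibre of a self-map of $BK^\wedge_p$ that extends the $p$-th power map of $T$.
\end{teo}

\begin{proof}
Write $\Cl=\Cl_{BK}$ and $U=\Cl\cap\check T$. By Theorem \ref{answer} we must decide when $U=\check T$.

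We first show that, in cases (i)--(iii), $U$ contains the $p$-power torsion of the circle defined by some simple coroot. In case (i) the involution $u=\alpha_i^\vee(-1)$ has $\alpha_j(u)=-1$. So it acts on the $j$-th copy of $SU(2)$ as conjugation by $\mathrm{diag}(1,-1)$. This gives a homomorphism from $\{g\in U(2):\det g=\pm1\}$ to $K_{\{j\}}$. For $z$ of $2$-power order, the involutions
$$\begin{pmatrix}0&z\\ \bar z&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}0&1\\1&0\end{pmatrix}$$
generate a finite $2$-group, and their product maps to $\alpha_j^\vee(z)$. So $\alpha_j^\vee(z)\in U$.

In cases (ii) and (iii), some $K_J$ has a subgroup of type $A_{p-1}$ generated by root subgroups; in type $G_2$ we use the long roots. Let $c\in SU(p)$ be the cyclic permutation matrix, and let $t\in SU(p)$ be diagonal of $p$-power order. Then $c$ and $tc$ have order $p$ and generate a finite $p$-group. So the image of $t$ lies in $U$. Every coroot of $K_J$ is conjugate under $W_J$ to a simple one, which proves the claim.

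Now suppose that $\alpha_j^\vee(z)\in U$ for all $z$ of $p$-power order, and that $a_{jk}\neq0$. By \eqref{reflect}, $\alpha_k^\vee(z^{a_{jk}})\in U$ for all such $z$. Since $\Z/p^\infty$ is divisible, $k$ has the same property as $j$. The Dynkin diagram is connected, so $U=\check T$.

Next let $p=2$, with all $a_{ij}$ even. The roots are then trivial on $T[2]$, so this group is central in every $K_J$ and contains all its involutions. Hence $\Cl=T[2]$, which is not full. The map $BK\to B'=\hocolim_JB(K_J/T[2])$ has fibre $BT[2]$. The space $B'$ is simply connected, and its completion is admissible by Propositions \ref{orbispace} and \ref{lannes}. By Lemma \ref{zabrodsky}, $(B')^\wedge_2$ has the universal property of $BK^\wedge_2/\Cl$. Proposition \ref{orderp} gives $CW_{B\Z/2}(BK)^\wedge_2\simeq BT[2]$.

Finally let $p$ be odd, and suppose that neither (ii) nor (iii) holds. The list of finite Weyl groups shows that no $W_J$ has order divisible by $p$. So every finite $p$-subgroup of $K_J$ is conjugate into $T$. The elements of order at most $p$ therefore form a strongly closed family. This family is $\Cl$, and it is not full.

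To identify the quotient, note that $BN_{K_J}(T)\to BK_J$ is a mod $p$ equivalence. The standard lifts of the simple reflections satisfy the braid relations, and their squares lie in $T[2]$. Hence $N_{K_J}(T)/T[2]\cong T\rtimes W_J$, compatibly in $J$. So $BK$ is mod $p$ equivalent to $\hocolim_JB(T\rtimes W_J)$. The $p$-th power map of $T$ defines a self-map of this diagram, with fibres $BT[p]$. It induces a self-map $\psi$ of the admissible space $BK^\wedge_p$. By Lemma \ref{zabrodsky}, $\psi$ is universal among the maps to admissible spaces that are null on $BT[p]$. These are the maps whose kernel contains $\Cl$. So $\psi$ is the quotient map, and Proposition \ref{orderp} finishes the proof.
\end{proof}

For matrices of finite type, compare \cite[\S 6]{CFG}. In particular, the theorem recovers the calculation for $BS^3$ at the prime $2$ in \cite{CF}. Under a further condition on the matrix, $BK$ behaves like the classifying space of a simple group with respect to all admissible targets.

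\begin{cor}\label{simple}
Assume that one of (i)--(iii) holds, and that $p$ divides no nonzero $a_{ij}$ with $i\neq j$. Then every map from $BK$ to an admissible space is null or has central kernel.
\end{cor}

\begin{proof}
Let $N$ be the kernel and $U=N\cap\check T$. If $U$ is not central, then $\alpha_k(t)\neq1$ for some $k$ and some $t\in U$. By \eqref{reflect}, $U$ contains $\alpha_k^\vee(\zeta)$, where $\zeta$ has order $p$. By \eqref{reflect} and the hypothesis on the matrix, this passes to the neighbours of $k$. So $T[p]\leq U$. Then $N$ contains all elements of order $p$, and it is full by the proof of Theorem \ref{KM}. The quotient by the full family is contractible.
\end{proof}

\begin{ejem}
Let $X=BE_8\langle4\rangle$. By Example \ref{covers} it has the toral model $(BE_8)^\wedge_p$. For $v$ in the coroot lattice, the element $\exp(v/p)$ lifts to $X$ if $(v,v)/2\equiv0\pmod p$. A quadratic form of rank $8$ over $\F_p$ has nonzero isotropic vectors, so a nontrivial element lifts. The argument of Corollary \ref{simple} then shows that $\Cl_X$ contains $T[p]$, so $\Cl_X=\Cl_{BE_8}$. Thus $CW_{B\Z/p}(X)$ is the fibre of $X\to L_{\Z[1/p]}(X)$ exactly when $p\leq7$.
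\end{ejem}

We turn to discrete groups, where the fundamental group is infinite. Let $\underline E\Gamma$ denote the universal space for proper actions of $\Gamma$.

\begin{cor}\label{discrete}
Let $\Gamma$ be generated by elements of order $p$, and suppose that it has a cocompact model for $\underline E\Gamma$. Let $N$ be the smallest conjugation invariant set of elements of $p$-power order that contains those of order $p$ and meets every finite $p$-subgroup in a subgroup. Then $CW_{B\Z/p}(B\Gamma)$ is the fibre of $B\Gamma\to L_{\Z[1/p]}(B\Gamma)$ if and only if $N$ contains all elements of $p$-power order and $\underline E\Gamma/\Gamma$ is mod $p$ acyclic.
\end{cor}

\begin{proof}
Apply Proposition \ref{orbispace} to the action on $\underline E\Gamma$. The fixed sets of finite subgroups are connected, so Remark \ref{geometric} identifies $\Cl_{B\Gamma}$ with $N$. Now use Theorem \ref{answer}.
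\end{proof}

\begin{ejem}
Every finitely generated Coxeter group $W$ satisfies these conditions at $p=2$. The orbit space of its Davis complex is a cone. Every element of finite order lies in a finite Coxeter subgroup, where it is a product of at most two involutions \cite[3.2.14]{GP}. If the element has $2$-power order, these involutions generate a finite $2$-group. So there is a fibration
$$CW_{B\Z/2}(BW)\to BW\to L_{\Z[1/2]}(BW).$$
\end{ejem}

Our last example shows that condition (iii) of Definition \ref{toral} cannot be dropped.

\begin{ejem}\label{infinite}
Let $M$ be a simply connected CW complex. By a theorem of Leary and Nucinkis \cite{LN} there is a group $\Gamma$, with a torsion-free subgroup of index two, such that $\underline E\Gamma/\Gamma\simeq M$. All finite subgroups of $\Gamma$ have order at most $2$, so the family generated by the involutions is full.

The map $B\Gamma\to M$ is a homotopy colimit of copies of $B\Z/2\to *$ and $*\to *$. So for every $\Sigma B\Z/2$-null space $Z$, the map $\map(M,Z)\to\map(B\Gamma,Z)$ is an embedding onto the maps that are null on all involutions. If $C$ is Chach\'olski's cofibre for $B\Gamma$, it follows that
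$$P_{B\Z/2}(B\Gamma)\simeq P_{B\Z/2}(M),\qquad P_{\Sigma B\Z/2}(C)\simeq P_{\Sigma B\Z/2}(M).$$

Take $M=(BA_5)^\wedge_2$. This space is admissible, and its $B\Z/2$-nullification is mod $2$ acyclic. Then $B\Gamma$ satisfies condition (d) of Theorem \ref{answer}. But its cellularization is the fibre of $B\Gamma\to M$, so (a) fails. If we take $M=\Sigma B\Z/2$ instead, then (a) holds although the orbit space is not mod $2$ acyclic.
\end{ejem}

The proof of Theorem \ref{cellular} uses that $P_{\Sigma A}(C)$ is $\Sigma B\Z/p$-null. We do not have this information when $A$ is the classifying space of a connected group, and the method then identifies at most a further nullification of that space.

\medskip
\noindent\textbf{Question}: Let $K$ be a simply connected Kac--Moody group. At which primes is $CW_{BSU(2)}(BK)\to BK$ a mod $p$ equivalence?

\end{document}
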